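\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {3.25ex plus 1ex minus .2ex}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
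\newcommand{\co}{\mathcal O}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Dr}{\mathsf D}
\newcommand{\hB}{\widehat B}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\lten}{\otimes^{\mathrm L}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Every countable $A_\infty$-algebra is a quotient\\
of a finite dimensional $A_\infty$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which $A_\infty$-algebras arise from finite dimensional
$A_\infty$-categories by the quotient construction $\Dr(\cc|\cb)$ of
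Lyubashenko and Ovsienko. Over any field, every unital
$A_\infty$-algebra whose cohomology has countable dimension arises in
this way. A single graded quiver, with two objects and of total
dimension 52, serves for all of them. Consequently, every such algebra
has a proper categorical compactification, and its localizing
invariants are direct summands of those of a proper algebra. Over a
countable field, one 52-dimensional $A_\infty$-category has all
countable algebras among its Verdier quotients. These quotients cannot
all be obtained from finite dimensional differential graded categories.
\end{abstract}

Keller \cite{Kel} and Drinfeld \cite{Dri} lifted the Verdier quotient to
differential graded (dg) categories. Lyubashenko and Ovsienko \cite{LO}
extended Drinfeld's construction to a pair $\cb\subset\cc$ of
$A_\infty$-categories. Their quotient $\Dr(\cc|\cb)$ is a bar
construction, so it is usually infinite dimensional even when $\cc$ is
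finite dimensional. We ask which categories it can produce from finite
dimensional ones.

This is the noncommutative form of Nagata's compactification problem. A
dg algebra with finite dimensional cohomology, or equivalently a finite
dimensional $A_\infty$-algebra, plays the part of a proper scheme. A
quotient plays the part of an open subscheme.

The positive results known to us assume that the algebra to be
compactified is finitely presented. Neeman, Ranicki and Schofield
\cite{NRS} showed that a finitely presented algebra is Morita equivalent
to a universal (underived) localization of a finite dimensional one.
Efimov constructed smooth and proper compactifications of derived
categories of coherent sheaves in characteristic zero \cite{Ef1}. He
also showed that a finite cell dg algebra is a quotient of a category
with a full exceptional collection \cite{Ef3}. On the other hand, he
found homotopically finitely presented dg categories with no smooth and
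proper compactification \cite{Ef2}. If infinitely many generating
objects are allowed, the problem is easy: a countable dg algebra is a
localization of an infinite directed category with finite dimensional
morphism complexes. The difficulty lies in having finitely many.

We show that the only obstruction is the obvious one, the dimension of
cohomology. Let $A$ be a unital $A_\infty$-algebra over a field, and let
$H(A)$ have countable dimension. We construct an $A_\infty$-category
$\cc$ with two objects $X$, $Y$ and with
\[ \dim\cc(X,X)=1,\quad \dim\cc(X,Y)=3,\quad \dim\cc(Y,X)=1,\quad
\dim\cc(Y,Y)=47, \]
such that $\Dr(\cc|Y)(X,X)$ is quasi-isomorphic to $A$
(Theorem~\ref{thm-main}). The graded quiver of $\cc$ does not depend on
$A$, and any given finite number of its operations can be made
independent of $A$ as well. The algebra $A$ may be the group algebra of
any countable group, or a polynomial algebra in infinitely many
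variables.

The compactifications obtained are proper, but in general they are not
smooth and cannot be made so. We do not claim that the number 52 is
minimal. We do not know whether the universality statement
(Theorem~\ref{thm-universal}) holds over uncountable fields.

\subsection*{Outline of the article with comments.}
The first section fixes notation and gives a criterion for identifying
an endomorphism algebra in a quotient (Lemma~\ref{lem-criterion}).

The second section contains the main device. It is a complete graded
algebra $\hB$ with two generators, over which the ground field has a
free resolution with six generators. Nevertheless, $\hB$ contains the
algebra of all strictly upper triangular infinite matrices
(Proposition~\ref{pro-embed}). This lets us represent an infinite
dimensional triangular module by a $\hB$-module of rank one
(Corollary~\ref{cor-L}). The matrix units that we use are a homogeneous
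form of Jacobson's \cite{Jac}. Embeddings of countable rings into rings
with two generators by means of infinite matrices are classical, see
\cite{OVW}.

In the third section we recover $A$ from a category $\ct$ of triangular
matrices with three objects by inverting two morphisms
(Proposition~\ref{pro-invert}). This adapts the familiar presentation of
a category as a localization of a directed one. Abouzaid and Seidel use
such a presentation to define wrapped Fukaya categories, see \cite{GPS}.

In the fourth section we glue $\ct$ to $\hB$ and form a square zero
extension, whose differential cancels all the infinite dimensional
cohomology (Proposition~\ref{pro-dim}). Contracting two objects undoes
the cancellation (Lemma~\ref{lem-undo}). This proves
Theorem~\ref{thm-main}. The lower operations are treated in
Proposition~\ref{pro-lower}.

The fifth section draws consequences for triangulated categories: a
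criterion of compactifiability (Corollary~\ref{cor-nagata}), a universal
proper category (Theorem~\ref{thm-universal}), and a splitting of
localizing invariants (Corollary~\ref{cor-invariants}).

In the sixth section we show that a polynomial algebra in infinitely
many variables occurs in no quotient of a finite dimensional dg
category, and in no quotient of a smooth one
(Proposition~\ref{pro-dg}). So the passage from dg to
$A_\infty$-categories in \cite{LO} strictly enlarges the class of
quotients of finite dimensional categories.

\section{Conventions}
The ground field $\kk$ is arbitrary. Gradings are by $\mathbb Z$,
differentials have degree 1, and the Koszul sign rule is in force.
Dimension always means total dimension. A vector space is
\emph{countable} if its dimension is finite or countably infinite. An
$A_\infty$-algebra is \emph{countable} if its cohomology is countable,
and \emph{proper} if its cohomology is finite dimensional. Unlike
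\cite{LO}, we write $gf$ for $f$ followed by $g$.

Modules over a dg category $\ce$ are right dg modules unless stated
otherwise. An object $X$ is identified with the module $\ce(-,X)$, and a
finite twisted complex with its total module. For a bimodule $N$ we
think of elements of $N(X,X')$ as going from $X$ to $X'$. The derived
category is denoted $D(\ce)$, and the category of perfect modules is
denoted $\Perf\ce$. For a set $\cb$ of perfect modules,
$\Loc\cb\subset D(\ce)$ is the localizing subcategory generated by
$\cb$. The functor $D(\ce)\to D(\ce)/\Loc\cb$ preserves direct sums.

\subsection{Quotients.}\label{sec-quot}
Let $\cb$ be a full subcategory of an $A_\infty$-category $\cc$ with
operations $b_n$, and let $s$ denote the suspension. The
$A_\infty$-category $\Dr(\cc|\cb)$ has the objects of $\cc$, and
\begin{equation}\label{eq-bar}
s\Dr(\cc|\cb)(X,X')=\bigoplus_{n\ge0}\ \bigoplus_{Z_1,\dots,Z_n\in\cb}
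s\cc(X,Z_1)\otimes s\cc(Z_1,Z_2)\otimes\dots\otimes s\cc(Z_n,X')
\end{equation}
with the bar differential \cite[Definition~2.1, Proposition~2.2]{LO}. We
use the following facts.
\begin{enumerate}
\item[(Q1)] For a dg category $\cc$ the quotient $\Dr(\cc|\cb)$ is
Drinfeld's, obtained by freely adjoining a contracting homotopy for each
object of $\cb$ \cite[Section~2.6]{LO}.

\item[(Q2)] An $A_\infty$-quasi-isomorphism $f:\cc\to\cc'$, identical on
objects, induces a quasi-isomorphism between the quotients by the same
set of objects. Indeed, the induced functor of
\cite[Proposition~3.1]{LO} respects the filtration of \eqref{eq-bar} by
length and acts by tensor powers of $f_1$ on the associated graded
complexes.

\item[(Q3)] If $\cc$ is a full dg subcategory of finite twisted
complexes over $\ce$, then
$H^n\Dr(\cc|\cb)(X,X')=\Hom_{D(\ce)/\Loc\cb}(X,X'[n])$. Both sides equal
the morphisms in the Verdier quotient of $\Perf\ce$, by
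\cite[Theorem~3.4]{Dri} and \cite[Theorem~2.1]{Nee}.
\end{enumerate}

\begin{lemma}\label{lem-criterion}
Let $X$ be an object of a dg category $\ce$, and let $\cb$ be a set of
finite twisted complexes over $\ce$. Let $A$ be a dg algebra, and let
$\Phi:\ce\to\Mod A$ be a dg functor with $\Phi X=A$ which takes the
members of $\cb$ to contractible modules. Suppose that a submodule
$P\subset\Hom_A(\Phi-,A)$ with $P(X)=A$ has the following properties:
\begin{enumerate}
\item[(a)] $\Hom(Z,P)$ is acyclic for all $Z\in\cb$;
\item[(b)] the morphism $\eta:X\to P$ given by $1\in A$ is invertible in
$D(\ce)/\Loc\cb$.
\end{enumerate}
Then $\Dr(\{X\}\cup\cb\,|\,\cb)(X,X)$ is quasi-isomorphic to $A$ as a dg
algebra.
\end{lemma}

\begin{proof}
By (Q1), a choice of contractions extends $\Phi$ to the quotient. This
gives a homomorphism from the dg algebra in question to $\End_A(A)=A$.
By (Q3), its effect on cohomology is that of the functor
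$\Phi_*=-\lten_\ce\Phi:D(\ce)/\Loc\cb\to D(A)$.

By (a) and (b), every morphism $X\to X[n]$ in $D(\ce)/\Loc\cb$ equals
$\eta^{-1}\alpha$ for a unique $\alpha\in H^nP(X)=H^n(A)$. The
evaluation map $\mathrm{ev}:\Phi_*P\to A$ satisfies
$\mathrm{ev}\circ\Phi_*\eta=\id$, so it is inverse to $\Phi_*\eta$.
Hence $\Phi_*(\eta^{-1}\alpha)=\mathrm{ev}\circ\Phi_*\alpha=\alpha$, and
the homomorphism is bijective on cohomology.
\end{proof}

\section{A graded algebra}
\begin{definition}
Let $B=\kk[t]\langle x,y\rangle/(xy-t)$, where $t$ is central. It has
zero differential, and it is graded by \emph{degree} and by
\emph{weight}. The elements $x$, $y$, $t$ have degrees $-1$, $3$, $2$
and weights $1$, $1$, $2$. Only the degree enters the sign rule. Let
$\hB$ be the completion of $B$ with respect to weight, taken in each
degree separately. Its ideal $\hB_{\ge\nu}$ consists of the series whose
terms have weight at least $\nu$.

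Let $M$ be the left $B$-module with the basis $\mu_{i,l}$, $i,l\ge0$,
and the action
\[ x\mu_{i,l}=\mu_{i-1,l},\qquad y\mu_{i,l}=\mu_{i+1,l-1},\qquad
t\mu_{i,l}=\mu_{i,l-1}, \]
where a symbol with a negative index means zero. The vector $\mu_{i,l}$
has degree $i-2l$ and weight $-i-2l$.
\end{definition}

The weights of $M$ are bounded above, so $M$ is a $\hB$-module. Ordering
the basis by $i+2l$, we see that $M$ is the union of an increasing
sequence of submodules whose successive quotients are shifts of the
trivial module $\kk$.

The monomials $t^cy^ax^b$ form a basis of $B$, since the rule
$xy\mapsto t$ has no overlaps with itself. Put $z=t-yx$. Then $xz=0$,
$zy=0$ and $z^2=tz$. Therefore,
\begin{equation}\label{eq-units}
zx^ay^bz=\delta_{ab}\,t^{a+1}z,\qquad
z\mu_{i,l}=\delta_{i0}\,\mu_{0,l-1}.
\end{equation}

\begin{lemma}\label{lem-R}
The left $\hB$-module $\kk$ has a resolution $R\to\kk$ by a finite
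twisted complex of free modules, with the following properties.
\begin{enumerate}
\item[(a)] The cohomology of $\Hom_{\hB}(R,\kk)$ has dimension 6, and
that of $\Hom_{\hB}(R,M)$ has dimension 2.
\item[(b)] Let $\omega\in\hB_{\ge1}$ have degree 1 and square zero. Let
$L$ be the right module $\hB$ with the differential $b\mapsto\omega b$.
Then $L\otimes_{\hB}R\to L\otimes_{\hB}\kk=\kk$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the complex of left $B$-modules
\begin{gather*}
0\to B\xrightarrow{\partial_3}B^2\xrightarrow{\partial_2}B^2
\xrightarrow{\partial_1}B\to\kk\to0,\\
\partial_1(a,b)=ax+by,\qquad \partial_2(a,b)=(at,\,bz-ax^2),\qquad
\partial_3(a)=(0,ax).
\end{gather*}
We grade the free generators so that the maps are homogeneous. From
right to left their weights are $0$; $1,1$; $3,3$; $4$.

The image of $\partial_1$ is the augmentation ideal. The basis of $B$
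shows that right multiplications by $x$ and by $t$ are injective. Hence
$\partial_3$ is injective, and $\Ker\partial_2=\{(0,b)\mid bz=0\}$. The
elements $t^cy^az=t^{c+1}y^a-t^cy^{a+1}x$ are linearly independent, so
$bz=0$ implies $b\in Bx$. Thus the complex is exact except possibly at
the source of $\partial_1$. The Hilbert series of $B$ with respect to
weight is
\[ (1-\tau)^{-2}(1-\tau^2)^{-1}=(1-2\tau+2\tau^3-\tau^4)^{-1}. \]
So the Euler characteristic vanishes in each weight, and the complex is
exact. Its completion is exact as well. Let $R$ be the total module of
the completed resolution, and let $\partial$ be its differential.

(a) The complex $\Hom_{\hB}(R,\kk)$ has dimension 6 and zero
differential. Up to signs, $\Hom_{\hB}(R,M)$ is the complex
$M\to M^2\to M^2\to M$ with the maps
\[ m\mapsto(xm,ym),\qquad (m_1,m_2)\mapsto(tm_1-x^2m_2,\,zm_2),\qquad
(m_1,m_2)\mapsto xm_2. \]
The operators $x$ and $t$ are surjective on $M$, and $\Ker x=zM$. Hence
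there is no cohomology in the last two places. In the first place the
cohomology is $\kk\mu_{0,0}$. In the second place every cycle is
homologous to a cycle $(0,m_2)$. Such an $m_2$ is a combination of
$\mu_{0,0}$ and the vectors $\mu_{1,l}$. The boundaries among these
cycles are given by $m_2\in y\Ker x$, which is the span of the
$\mu_{1,l}$. So the total dimension of cohomology is 2.

(b) The kernel of the map is the part of $R$ of positive weight, with
the differential $\partial+\omega$. For $\partial$ it has a contraction
$h$ which preserves weight. The null-homotopic chain map
$[\partial+\omega,h]=1+[\omega,h]$ is invertible, because $[\omega,h]$
raises weight and the space is complete. Hence the kernel is acyclic.
\end{proof}

\begin{proposition}\label{pro-embed}
Let $V$ be a graded vector space with a homogeneous basis
$v_1,v_2,\dots$. Let $\fn$ be the non-unital graded algebra spanned by
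the homogeneous operators which map each $v_n$ into the span of
$v_1,\dots,v_{n-1}$. For any $\nu\ge1$ there exist a homomorphism of
graded algebras $\iota:\fn\to\hB_{\ge\nu}$ and a decomposition of graded
$\fn$-modules $M=V\oplus M'$, in which the $v_n$ are basis vectors of
$M$ of weight at most $-\nu$.
\end{proposition}

\begin{proof}
Choose integers $w_n\ge0$ one after another, and put
$a_n=2w_n+\deg v_n$. Taking each $w_n$ large enough, we achieve
\[ \nu\le a_1<a_2<\dots,\qquad w_{n+1}\ge w_n+a_n+1. \]
For $m<n$ define
\[ \varepsilon_{mn}=t^{\,w_n-w_m-a_m-1}\,y^{a_m}z\,x^{a_n}\in B. \]
The exponent of $t$ is non-negative. The element $\varepsilon_{mn}$ has
degree $\deg v_m-\deg v_n$ and weight at least $a_n$. From
\eqref{eq-units} we get
\begin{equation}\label{eq-eps}
\varepsilon_{mn}\varepsilon_{n'p}=\delta_{nn'}\,\varepsilon_{mp},\qquad
\varepsilon_{mn}\mu_{i,l}=\delta_{i,a_n}\,\mu_{a_m,\,l-w_n+w_m}.
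\end{equation}
For a homogeneous $f\in\fn$ with $fv_n=\sum_{m<n}f_{mn}v_m$, put
$\iota(f)=\sum_{m<n}f_{mn}\varepsilon_{mn}$. Only finitely many terms
have weight below a given bound, so the series converges. The first
formula in \eqref{eq-eps} shows that $\iota$ is multiplicative.

Identify $v_n$ with $\mu_{a_n,w_n}$, which has the same degree. Let $M'$
be the span of all the other $\mu_{i,l}$. By the second formula in
\eqref{eq-eps}, $\iota(f)$ acts on $V$ as $f$ and preserves $M'$.
\end{proof}

Let $\cs$ be a dg category with finitely many objects, and let $\cs^+$
be a dg ideal complementary to the span of the identity morphisms. Let
$V$ be a left dg $\cs$-module. We use the same letter for the space
$\bigoplus_SV(S)$. A morphism $\gamma\in\cs^+(S,S')$ gives an operator
$\gamma_V$ on this space, which vanishes on the summands other than
$V(S)$. The differential of $V(S)$ gives an operator $d_S$ in the same
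way. We call $V$ \emph{triangular} if it has a basis $v_1,v_2,\dots$,
made of homogeneous elements of the spaces $V(S)$, for which all
$\gamma_V$ and all $d_S$ belong to $\fn$.

\begin{corollary}\label{cor-L}
For a triangular $\cs$-module $V$ there is a left dg $\cs$-module $L$
with values in right dg $\hB$-modules, such that
\begin{enumerate}
\item[(a)] each $L(S)$ equals $\hB$ as a graded module, and both the
differential and the elements of $\cs^+$ act as left multiplications by
elements of $\hB_{\ge\nu}$;
\item[(b)] $L\otimes_{\hB}M=V\oplus J$ for some dg $\cs$-module $J$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let the differential of $L(S)$ be $\iota(d_S)$, and let $\gamma\in\cs^+$
act as $\iota(\gamma_V)$. The axioms of a dg module are identities in
$\fn$, and $\iota$ preserves them. The value of $L\otimes_{\hB}M$ at $S$
is $M=V(S)\oplus J(S)$, where $J(S)=M'\oplus\bigoplus_{S'\ne S}V(S')$.
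The differentials and the action respect these decompositions.
\end{proof}

\section{A category of triangular matrices}
In this section $A$ is a dg algebra whose underlying vector space is
countable, and $1\ne0$ in $A$. Choose homogeneous elements
$\alpha_2,\alpha_3,\dots$ which span $A$. Let $A_n$ be spanned by the
products of elements $\alpha_i$ and $d\alpha_i$ whose indices add up to
at most $n$, including the empty product. The $A_n$ are finite
dimensional subcomplexes, and
\[ \kk=A_1\subset A_2\subset\dots,\qquad \bigcup_nA_n=A,\qquad
A_mA_n\subset A_{m+n}. \]

\begin{definition}
Put $N_0=\{0\}$ and $N_1=N_2=\{1,2,\dots\}$. The dg category $\ct$ has
three objects $X_0$, $X_1$, $X_2$. Its morphisms $X_r\to X_q$ are
certain $N_q\times N_r$ matrices over $A$, composed by matrix
multiplication. Namely, $\ct=\cf\oplus I$, where
\[ I(X_r,X_q)=\bigoplus_{i\in N_r,\ j\in N_q,\ i<j}A_{j-i}\,e_{ji}, \]
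the $e_{ji}$ are matrix units, and $\cf$ is spanned by the three
identity morphisms and the two morphisms
\[ \pi=\sum_{i\ge1}e_{ii}:X_1\to X_2,\qquad
\sigma=\sum_{i\ge1}e_{i+1,i}:X_1\to X_2. \]
We put $u=e_{10}\in I(X_0,X_2)$.
\end{definition}

Here $I$ is a dg ideal and $\cf\cong\ct/I$ is a subcategory. The
subcategory $\cg=\cf\oplus\kk u$ is the path category of the quiver
$X_0\to X_2\leftleftarrows X_1$. Denote by $\ck$ the full subcategory of
$\cf$ on $X_1$ and $X_2$. It is the path category of the Kronecker
quiver and has dimension 4.

The matrices of $\ct$ have finitely many non-zero entries in each row
and in each column. Their action on finitely supported columns is a dg
functor $\Phi:\ct\to\Mod A$, $\Phi X_r=A^{\oplus N_r}$. The finitely
supported rows form a submodule $P\subset\Hom_A(\Phi-,A)$. We have
$\Phi X_0=A$ and $P(X_0)=A$. The morphisms
\[ \pi:X_1\to X_2,\qquad (u,\sigma):X_0\oplus X_1\to X_2 \]
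are permutation matrices. So they act as isomorphisms both on $\Phi$ and
on $P$.

\begin{proposition}\label{pro-invert}
Let $J$ be a dg $\ct$-bimodule with $IJ=0$, and let $\ct'=\ct\oplus J$
be the trivial square zero extension. Regard $P$ as a $\ct'$-module. Let
$\Theta$ be an exact functor from $D(\ct')$ to a triangulated category,
which preserves direct sums and inverts $\pi$ and $(u,\sigma)$. Then
$\Theta$ inverts the morphism $\eta:X_0\to P$ given by $1\in A$.
\end{proposition}

\begin{proof}
For $j\ge1$ put $f_j=e_{j0}\in I(X_0,X_2)$ and
$g_j=e_{j+1,j}\in I(X_2,X_2)$. Then $f_1=u$ and
$g_jf_i=\delta_{ij}f_{j+1}$. Consider the sequence of representable
$\ct'$-modules
\begin{equation}\label{eq-seq}
X_2\xrightarrow{g_1}X_2\xrightarrow{g_2}X_2\xrightarrow{g_3}\cdots.
\end{equation}
Map its $j$-th term to $P$ by killing $J$ and taking the $j$-th row of a
matrix. These maps are compatible. The kernel of the $j$-th map is
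annihilated by $g_j$, because $IJ=0$. The images exhaust $P$, because
$\bigcup_nA_n=A$. Hence $P$ is the colimit of \eqref{eq-seq}, and so it
is also the homotopy colimit. The morphism $\eta$ is $f_1$ followed by
the map from the first term.

Now work in the target of $\Theta$, and omit $\Theta$ from the notation.
Put $T=\sigma\pi^{-1}:X_2\to X_2$. Applying $\pi$ and $\sigma$ to
$e_{j0}\in I(X_0,X_1)$, we find $Tf_j=f_{j+1}$. For
$e_{li}\in I(X_2,X_2)$ we have $e_{li}\sigma=e_{l,i-1}\pi$ if $i>1$, and
$e_{l1}\sigma=0$. It follows that $g_jT^j=0$.

The morphism $(u,T):X_0\oplus X_2\to X_2$ is invertible. By iteration,
so is
\[ (f_1,\dots,f_j,T^j):X_0^{\oplus j}\oplus X_2\to X_2. \]
Let $q_j:X_2\to X_0$ be the $j$-th component of its inverse. Then
$q_jf_j=\id$. Also $g_j=f_{j+1}q_j$, since the two sides agree on
$f_1,\dots,f_j$ and on $T^j$. Thus, for any object $Z$, the maps $f_j$
give a pro-isomorphism from the tower obtained by applying $\Hom(-,Z)$
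to \eqref{eq-seq} to the constant tower $\Hom(X_0,Z)$. By Milnor's exact
sequence, $\Hom(P,Z)\to\Hom(X_0,Z)$ is bijective. So $\eta$ is
invertible.
\end{proof}

Put $\cs=\ck\otimes\ct^\op$. A left $\cs$-module is the same as a
$\ct$-bimodule $N$ with $IN=0$ and $N(-,X_0)=0$. Let $\cs^+$ be the
ideal generated by $\pi$, $\sigma$ in the first factor and by $\pi$,
$\sigma$, $I$ in the second. We make $I$ into an $\cs$-module using left
multiplication by $\ck$ and right multiplication by $\ct$. Left
multiplication by $I$ is thereby replaced with zero. The line $\kk u$ is
a submodule. Put
\[ V=I/\kk u. \]

\begin{lemma}\label{lem-V}
The $\cs$-module $V$ is triangular.
\end{lemma}

\begin{proof}
Let $V^{(n)}$ be spanned by the images of the summands
$A_{j-i}e_{ji}\subset I(X_r,X_q)$ with $j\le n+q$. These are finite
dimensional dg submodules. They exhaust $V$, and $V^{(-2)}=0$.

Assign to the above summand the height $3i+r-q$. The differential
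preserves height, and every generator of $\cs^+$ lowers it. Hence
$V^{(n)}/V^{(n-1)}$ has a finite filtration by dg submodules, on whose
quotients $\cs^+$ acts as zero. Inserting the cycles of these quotients,
we make the differential act as zero too. A homogeneous basis adapted to
the resulting filtration of $V$ has the required property.
\end{proof}

\section{A finite dimensional $A_\infty$-category}
We keep the notation of the previous section. Apply
Corollary~\ref{cor-L} to the module $V$, with any $\nu\ge1$. We obtain
$\cs$-modules $L$ and
\[ W=L\otimes_{\hB}M=V\oplus J. \]
Let $\ct'=\ct\oplus J=\cf\oplus I\oplus J$ be the trivial square zero
extension. Then $W$ is a $\ct'$-bimodule, with the left action through
$\cf$ and the right action through $\ct$. Define a chain map
\[ \delta:\ct'\to W,\qquad \delta(f+i+j)=(i\bmod\kk u)+j
\qquad(f\in\cf,\ i\in I,\ j\in J). \]
It is surjective with kernel $\cg$. It is a derivation,
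$\delta(cc')=\delta(c)c'+c\,\delta(c')$, as one sees from the formula
\[ (f+i+j)(f'+i'+j')=ff'+(i+j)(f'+i')+f(i'+j'). \]

\subsection{A square zero extension.}\label{sec-E}
Add to $\ct'$ two objects $U_1$, $U_2$, and define a dg category $\cl$
by
\begin{align*}
\cl(X_r,X_q)&=\ct'(X_r,X_q), & \cl(X_r,U_q)&=L(X_r,X_q),\\
\cl(U_p,X_q)&=0, & \cl(U_p,U_q)&=\ck(X_p,X_q)\otimes\hB^\op.
\end{align*}
The compositions involving $L$ are given by the commuting actions of
$\ck$, $\ct$ and $\hB$ on it. For a left dg $\hB$-module $E$, denote by
$U_q\otimes E$ the $\cl$-module $\cl(-,U_q)\otimes_{\hB}E$. Its values
are
\[ (U_q\otimes E)(U_p)=\ck(X_p,X_q)\otimes E,\qquad
(U_q\otimes E)(X_r)=L(X_r,X_q)\otimes_{\hB}E. \]
It is functorial in the object $X_q$ of $\ck$.

Define an $\cl$-bimodule $N$ by
\[ N(-,X_q)=U_q\otimes M\quad(q=1,2),\qquad N(-,X_0)=N(-,U_p)=0, \]
where $\ct'$ acts on the left through $\cf$. The restriction of $N$ to
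$\ct'$ is $W$. Extend $\delta$ by zero to a map $\cl\to N$. It is still
a derivation. Indeed, $N(-,U_p)=0$, and every non-zero morphism with
target $X_q$ lies in $\ct'$.

Let $\theta$ be a graded central symbol of degree 1. The homotopy fibre
of $\delta$ is the dg category
\[ \ce=\cl\oplus\theta N,\qquad \theta N\cdot\theta N=0,\qquad
d(c+\theta n)=dc+\theta(\delta c-dn). \]
The projection $\ce\to\cl$ is a dg functor, and
$\ce(-,U_q)=\cl(-,U_q)$. Since $\delta$ vanishes on $\cg$, the latter is
a dg subcategory of $\ce$. So we can form the finite twisted complexes
over $\ce$
\begin{gather*}
Y_1=U_1\otimes R,\qquad Y_2=U_2\otimes R,\qquad
Z_1=\Cone\pi,\qquad Z_2=\Cone(u,\sigma),\\
X=X_0,\qquad Y=Y_1\oplus Y_2\oplus Z_1\oplus Z_2.
\end{gather*}
Let $\cc_\dg$ be the full dg category on the two objects $X$ and $Y$.

\begin{proposition}\label{pro-dim}
The graded quiver $Q=H(\cc_\dg)$ does not depend on $A$, up to
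isomorphism. The spaces $Q(X,X)$, $Q(X,Y)$, $Q(Y,X)$, $Q(Y,Y)$ have
dimensions $1$, $3$, $1$, $47$.
\end{proposition}

\begin{proof}
The map $\delta:\ct'\to W$ is surjective with kernel $\cg$. Hence the
inclusions $\cg(X_r,X_q)\to\ce(X_r,X_q)$ are quasi-isomorphisms.
Furthermore,
\begin{align*}
\Hom(Y_p,Y_q)&=\ck(X_p,X_q)\otimes\Hom_{\hB}(R,R),\\
\Hom(Y_p,X_q)&=\ck(X_p,X_q)\otimes\Hom_{\hB}(R,M)[-1]\quad(q=1,2),
\qquad \Hom(Y_p,X_0)=0,\\
\Hom(X_r,Y_q)&=L(X_r,X_q)\otimes_{\hB}R.
\end{align*}
By Lemma~\ref{lem-R}(a), the second tensor factors in the first two
lines have cohomology of dimensions 6 and 2. In the second line $\pi$
and $\sigma$ act on the first factor. By Lemma~\ref{lem-R}(b) and
Corollary~\ref{cor-L}(a), the cohomology in the third line is $\kk$, and
$u$, $\pi$, $\sigma$ act on it as zero.

None of these data depend on $A$. The exact sequences of the two cones
now determine $Q$. The dimensions are as follows, with sources in rows
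and targets in columns:
\[
\begin{array}{c|ccccc}
 & X & Z_1 & Z_2 & Y_1 & Y_2\\ \hline
X   & 1&1&0&1&1\\
Z_1 & 0&2&0&2&2\\
Z_2 & 1&1&2&3&3\\
Y_1 & 0&2&2&6&12\\
Y_2 & 0&2&2&0&6
\end{array}
\]
The upper left $3\times3$ block is computed over the path category
$\cg$.
\end{proof}

A $\ct'$-module becomes an $\ce$-module when it is extended by zero to
$U_1$ and $U_2$. This gives an exact functor $D(\ct')\to D(\ce)$ which
preserves direct sums.

\begin{lemma}\label{lem-undo}
The projection $\ce(-,X_q)\to\ct'(-,X_q)$ is invertible in
$D(\ce)/\Loc Y$ for $q=0,1,2$.
\end{lemma}

\begin{proof}
The projection is surjective. Its kernel is zero for $q=0$, and is
$(U_q\otimes M)[-1]$ for $q=1,2$. The functor $U_q\otimes-$ preserves
short exact sequences and colimits, since each $L(X_r,X_q)$ is free as a
graded $\hB$-module. So $U_q\otimes M$ is the union of an increasing
sequence of submodules whose successive quotients are shifts of
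$U_q\otimes\kk$. By Lemma~\ref{lem-R}(b), the map $Y_q\to U_q\otimes\kk$
is a quasi-isomorphism. Hence $U_q\otimes M\in\Loc Y_q\subset\Loc Y$.
\end{proof}

\begin{theorem}\label{thm-main}
For a unital $A_\infty$-algebra $A$ over a field the following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $A$ is countable;
\item[(ii)] there is a strictly unital $A_\infty$-structure $\cc$ with
$b_1=0$ on the 52-dimensional quiver $Q$, such that $\Dr(\cc|Y)(X,X)$ is
quasi-isomorphic to $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Formula \eqref{eq-bar} shows that (ii) implies (i).

Assume (i). We may suppose that $A$ is a dg algebra. Take the subalgebra
generated by countably many cycles which span $H(A)$. Adjoin to it
primitives for a basis of its elements that are boundaries in $A$, and
repeat this step countably many times. The union is a quasi-isomorphic
subalgebra with countable underlying space. If it is the zero algebra,
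replace it with $\kk\langle\xi\rangle$, $d\xi=1$. So we may suppose that
$A$ is as in Section~3.

We apply Lemma~\ref{lem-criterion} to the category $\ce$, the set
$\cb=\{Y\}$, the functor $\Phi:\ce\to\Mod A$ and the module $P$. Here
$\Phi$ and $P$ are pulled back from $\ct$ and vanish on $U_1$, $U_2$.
Hence they vanish on $Y_1$ and $Y_2$. They take $Z_1$ and $Z_2$ to cones
of isomorphisms, up to a shift. So $\Phi Y$ is contractible, and
condition (a) holds.

Let $\Theta$ be the composite $D(\ct')\to D(\ce)\to D(\ce)/\Loc Y$. By
Lemma~\ref{lem-undo}, the projections give isomorphisms
$X_q\to\Theta X_q$. They commute with the morphisms of $\cg$. Since
$Z_1,Z_2\in\Loc Y$, it follows that $\Theta$ inverts $\pi$ and
$(u,\sigma)$. By Proposition~\ref{pro-invert}, the composite
$X_0\to\Theta X_0\to\Theta P$ is invertible. This is condition (b).

Thus $\Dr(\cc_\dg|Y)(X,X)$ is quasi-isomorphic to $A$. Let $\cc$ be a
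strictly unital minimal model of $\cc_\dg$ \cite{Lef}. Its quiver is $Q$
by Proposition~\ref{pro-dim}, and (Q2) gives (ii).
\end{proof}

No fixed finite number of the operations of $\cc$ suffices to say
anything about the quotients just constructed.

\begin{proposition}\label{pro-lower}
There is an $A_\infty$-structure $b^0$ on $Q$ with the following
property. For any countable unital $A_\infty$-algebra $A$ and any
$m\ge1$, there is an $A_\infty$-structure $\cc=(Q,b)$ such that
$b_n=b_n^0$ for $n\le m$ and $\Dr(\cc|Y)(X,X)$ is quasi-isomorphic to
$A$.
\end{proposition}

\begin{proof}
Identify $V$ with the sum of the summands of $I$ other than $\kk u$, so
that $\ct'=\cg\oplus W$. The morphism spaces of $\ce$ are then finite
sums of shifts of $\kk$, $M$ and $\hB$, and they do not depend on $A$.
Give $\cg$ and $\theta$ weight zero.

Let $\ce^0$ and $\cc^0_\dg$ be the result of the construction in
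Section~\ref{sec-E} when $\ct$ is replaced with $\cg$, so that $V=0$ and
$\iota=0$. They have the same graded spaces as $\ce$ and $\cc_\dg$, and
their operations preserve weight.

The differential and the composition in $\ce$ differ from those in
$\ce^0$ by terms of two kinds. Terms of the first kind contain a factor
$\iota(f)\in\hB_{\ge\nu}$. It either comes from a differential, or
replaces an element of $\ct$, which has weight at most 0. The only term
of the second kind is $\pi e_{10}=u$, where $e_{10}\in V$ has weight at
most $-\nu$. So all these terms raise weight by at least $\nu$.

Choose a weight preserving contraction of the complexes of $\cc^0_\dg$
onto their cohomology. The computation of Proposition~\ref{pro-dim}
identifies this cohomology with $Q$. Let $b^0$ be the transferred
structure. The complexes are complete with respect to weight, so the
homological perturbation lemma transfers the structure of $\cc_\dg$
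along the same contraction. The result $\cc=(Q,b)$ is quasi-isomorphic
to $\cc_\dg$, and $b_n-b_n^0$ is a sum over trees, each of which
contains a term raising weight by at least $\nu$. The weights of $Q$ lie
in an interval $[-c,c]$ independent of $A$ and $\nu$. If $\nu>(m+1)c$,
then $b_n=b^0_n$ for all $n\le m$.
\end{proof}

\section{Compactifications}
We say that $\Perf A$ is the \emph{quotient} of $\Perf\Lambda$ by a
thick subcategory if it is Morita equivalent to the dg quotient by this
subcategory. On homotopy categories this is a Verdier quotient followed
by idempotent completion. A triangulated subcategory which is dense (up
to direct summands) contains $Z\oplus Z[1]$ for every object $Z$ of the
ambient category. Therefore, idempotent completion does not change the
set of thick subcategories, and a quotient of a quotient is again a
quotient.

\begin{corollary}\label{cor-nagata}
For a dg algebra $A$ the following conditions are equivalent:
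\begin{enumerate}
\item[(i)] $A$ is countable;
\item[(ii)] $\Perf A$ is the quotient of $\Perf\Lambda$ by the thick
subcategory generated by one object, where $\dim H(\Lambda)=52$;
\item[(iii)] $\Perf A$ is the quotient of $\Perf\Lambda$ by a countably
generated thick subcategory, where $\Lambda$ is proper.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, take $\Lambda=\End(X\oplus Y)$ in $\cc_\dg$. The quotient
of $\Perf\Lambda$ by $Y$ is generated by $X$, so (ii) follows from
Theorem~\ref{thm-main}. Clearly, (ii) implies (iii). If (iii) holds,
then \eqref{eq-bar} shows that all morphism complexes of the quotient
have countable cohomology.
\end{proof}

\begin{example}
The corollary applies to the group algebra of any countable group, and
to the dg algebra of chains on the loop space of any connected countable
CW complex. It applies to the category of perfect complexes on any
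scheme of finite type over $\kk$, since this category has a generator
\cite[Theorem~3.1.1]{BV}.

Let $\mathcal A$ be a dg category with countably many objects and
countable morphism complexes. It embeds fully faithfully into $\Perf A$
for $A=\kk\oplus\bigoplus_{Z,Z'}\mathcal A(Z,Z')$. So it is a full
subcategory of a quotient as in (ii).
\end{example}

\begin{theorem}\label{thm-universal}
Let $\kk$ be a finite or countable field. There is a dg algebra
$\Lambda$ with $\dim H(\Lambda)=52$, such that $\Perf A$ is a quotient
of $\Perf\Lambda$ for every countable dg algebra $A$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor-nagata}, it suffices to find a countable dg
algebra $C$ such that every $\Perf A$ in question is a quotient of
$\Perf C$.

Let $T$ be the free dg algebra on a countably infinite set of symbols in
each degree, together with their differentials. Since $\kk$ is
countable, the set $T_h$ of homogeneous elements of $T$ is countable.
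Let $\co$ be the algebra of locally constant $\kk$-valued functions on
the Cantor space of all subsets of $T_h$. It is countable. For
$r\in T_h$ let $\chi_r\in\co$ be the characteristic function of the set
of subsets that contain $r$. Define $C$ as the quotient of
$\co\otimes T$ by the dg ideal generated by all $\chi_r\otimes r$.

As in the proof of Theorem~\ref{thm-main}, we may assume that $A$ has
countable underlying space. Then $A=T/\mathfrak a$ for a dg ideal
$\mathfrak a$. Evaluation at the point $\omega=\mathfrak a\cap T_h$ of
the Cantor space gives a surjection $C\to C\otimes_\co\kk=A$. Its kernel
is the union of an increasing sequence of ideals $(1-e)C$, where the
$e\in\co$ are idempotents with $e(\omega)=1$.

Let $\cb$ consist of the cones of $e:C\to C$ for all such idempotents.
Each cone is homotopy equivalent to $(1-e)C\oplus(1-e)C[1]$. So the
kernel of $C\to A$ lies in $\Loc\cb$. Moreover, every $e$ acts on $A$ as
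the identity. Lemma~\ref{lem-criterion}, with $P=A$, shows that
$\Perf A$ is the quotient of $\Perf C$ by $\cb$.
\end{proof}

By a \emph{localizing invariant} we mean a Morita invariant functor $E$
from dg categories to a stable $\infty$-category which takes dg
quotients to cofibre sequences, cf.\ \cite{Kel,BGT}. Examples are
non-connective $K$-theory, Hochschild homology, and all versions of
cyclic homology. The next statement says that properness puts no bound
on their size, beyond that imposed by countability.

\begin{corollary}\label{cor-invariants}
For any countable dg algebra $A$ there exist a proper dg algebra
$\Lambda$ and a quotient functor $\Perf\Lambda\to\Perf A$, such that
$E(\Lambda)\to E(A)$ has a section for every localizing invariant $E$.
\end{corollary}

\begin{proof}
We use a countable version of Wagoner's infinite sum ring \cite{Wag}.
Let $F=\kk^{\oplus\mathbb N}$. An isomorphism
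$F\cong F^{\oplus\mathbb N}$ gives an endomorphism $\varphi$ of the
algebra $\End F$, $\varphi(f)=f\oplus f\oplus\cdots$. It also gives an
isomorphism $F\oplus F\cong F$ which intertwines $f\oplus\varphi(f)$
with $\varphi(f)$. Let $\Gamma\subset\End F$ be the smallest
$\varphi$-stable subalgebra that contains a rank one idempotent $e$ and
the components of the last isomorphism and of its inverse. Then $\Gamma$
is countable and $e\Gamma e=\kk$.

Put $A'=A\otimes\Gamma$. On $\Perf A'$ we have
$\id\oplus\varphi_*\cong\varphi_*$. Hence $E(A')=0$ by additivity. The
module $eA'$ generates a thick subcategory equivalent to $\Perf A$.

By Corollary~\ref{cor-nagata}, $\Perf A'$ is the quotient of
$\Perf\Lambda'$ by an object $Y$, where $\Lambda'$ is proper. Lift
$eA'\oplus eA'[1]$ to an object $Z$ of $\Perf\Lambda'$, and put
$\Lambda=\End(Y\oplus Z)$. This algebra is proper, and the quotient of
$\Perf\Lambda$ by $Y$ is $\Perf A$. The composite
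$E(\End Y)\to E(\Lambda)\to E(\Lambda')$ is invertible, because
$E(A')=0$. So the cofibre sequence $E(\End Y)\to E(\Lambda)\to E(A)$
splits.
\end{proof}

\section{The case of differential graded categories}
Efimov \cite{Ef2} showed that a proper dg algebra need not be
quasi-isomorphic to a finite dimensional one. We show that the same
distinction appears among quotients, so that Theorem~\ref{thm-main} has
no analogue with $b_n=0$ for $n>2$, in any dimension. As in Orlov's
study of finite dimensional dg algebras \cite{Orl}, the reason is that
the radical is nilpotent. Replacing a finite dimensional dg category
with the sum of its morphism complexes, we may restrict attention to
algebras.

\begin{proposition}\label{pro-dg}
Let $\Lambda$ be a dg algebra which is finite dimensional or smooth. Let
$\cq$ be the Drinfeld quotient of $\Perf\Lambda$ by any full
subcategory. Then no object of $\cq$ has endomorphism algebra
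quasi-isomorphic to $A=\kk[x_1,x_2,\dots]$, where $\deg x_i=0$.
\end{proposition}

\begin{proof}
Suppose that $X$ is such an object. The restriction functor
$D(\cq)\to D(\Lambda)$ is fully faithful \cite[Proposition~4.6]{Dri}.
Hence composition $\cq(\Lambda,X)\lten_\Lambda\cq(X,\Lambda)\to\cq(X,X)$
is a quasi-isomorphism. Let $F$ be the field of fractions of $A$.
Tensoring over $A$ with $F$ on both sides, we obtain
\[ F\cong G\lten_\Lambda G'\quad\text{in }D(F\otimes F), \]
where $G$ is an $(F,\Lambda)$-bimodule and $G'$ is a
$(\Lambda,F)$-bimodule.

We claim that $G$ lies in the thick subcategory generated by the
bimodules $F\otimes E$, where $E$ runs over all $\Lambda$-modules. If
$\Lambda$ is smooth, then $G=G\lten_\Lambda\Lambda$ lies in the thick
subcategory generated by $G\otimes\Lambda$. The latter is a sum of
shifts of $F\otimes\Lambda$, since $F$ is a field.

Let $\Lambda$ be finite dimensional. Its dg modules are the graded
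modules over the finite dimensional graded algebra
$\Lambda'=\Lambda\oplus\Lambda\partial$, obtained by adjoining the
differential. The radical $\mathfrak r$ of $\Lambda'$ is a nilpotent
graded ideal. The quotients $G\mathfrak r^i/G\mathfrak r^{i+1}$ are
graded modules over $F\otimes(\Lambda'/\mathfrak r)$. This algebra is
semisimple, because $F$ is purely transcendental over $\kk$. So the
quotients are direct summands of graded free modules over it, and these
have the form $F\otimes E$. The claim follows.

Each $F\otimes(E\lten_\Lambda G')$ is a sum of shifts of $F\otimes F$.
So the $F\otimes F$-module $F$ is obtained from such sums by finitely
many cones and retracts. By the ghost lemma it has finite projective
dimension \cite[Section~8]{Chr}. However,
$\Tor_n^{F\otimes F}(F,F)=\Omega^n_{F/\kk}\ne0$ for all $n$. This is a
contradiction.
\end{proof}

\end{document}
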